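# Berezinskii-Kosterlitz-Thouless Flow and Critical Point from Open Bose-Hubbard Chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the finite-size scaling of particle number fluctuations in open Bose-Hubbard chains near the Berezinskii-Kosterlitz-Thouless (BKT) transition at unit filling. The edges produce a universal term linear in the vortex fugacity, which we obtain in closed form. Both running couplings can therefore be read from a single ground state. At second order we find a criterion for the critical interaction $U_c$ with bias $O(1/\ln^4L)$, whereas the recent flow analysis of periodic chains has a bias of order $1/\ln^3L$. Finally, removing one boson and tuning one edge potential makes the boundary invariant under the hidden SU(2) symmetry of the transition. Two gaps of the open chain then cross at $U_c$ to all orders in $1/\ln L$, with an error $O(L^{-2})$ up to logarithmic factors.

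*Introduction—*At a BKT transition [1] the vortex fugacity is marginally irrelevant, so finite systems approach their limit only as $1/\ln L$. This makes both the renormalization group (RG) flow and the critical point hard to extract from simulations.

The standard quantum example is the superfluid to Mott insulator transition of the Bose-Hubbard chain. Density matrix renormalization group (DMRG) estimates at unit filling have used the structure factor [2], bipartite number fluctuations [3], and a scaling ansatz for the gap, which gave $U_c/J=3.279(1)$ [4]. Thamm *et al.* [5] fitted the size dependence of the Luttinger parameter $K$ on rings to the one-loop flow and found $U_c/J=3.276(2)$. There the fugacity is inferred from the flow equations, not measured. Level spectroscopy [6] measures both couplings [7] and removes the logarithms by using a hidden SU(2) symmetry [8], but it too works on rings.

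DMRG is far cheaper with open boundary conditions (OBC). For these, Ref. [5] found that the fitted $K$ depends strongly on the fit window and that $U_c$ could not be pinpointed. The effect was attributed to image vortices [9] but not calculated. Related boundary effects are known for the spectrum and thermodynamics of open spin chains [10,11], for bulk-induced boundary flows [12], and for charge fluctuations near an impurity [13].

In this Letter we calculate the effect and put it to use. We obtain:

1. closed formulas for the OBC fluctuations, which yield $K$ and the fugacity separately;
2. a criterion for $U_c$ from one open-chain ground state, with a bias one power of $\ln L$ smaller than that of the ring analysis in Ref. [5];
3. an open-chain level crossing with no logarithmic bias at any order.

The derivations are made within the sine-Gordon description also used in Ref. [5] and are not theorems about the lattice model. We report no simulations and no new numerical value of $U_c$.

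*Model—*We study

$$H=-J\sum_{j=1}^{L-1}(b_j^\dagger b_{j+1}+{\rm h.c.})+\frac U2\sum_{j=1}^Ln_j(n_j-1)+\epsilon\,(n_1+n_L),\tag{1}$$

with $N=L$ bosons and $\epsilon=0$ unless stated otherwise. The field $\phi=\pi\sum_{i\le j}(n_i-1)$ has the low-energy action [14]

$$S=\int d^2r\left[\frac{(\nabla\phi)^2}{2\pi K}-\frac{y}{2\pi}\cos2\phi\right].\tag{2}$$

Here $r=(x,u\tau)$, $u$ is the sound velocity, and $e^{2i\phi}$ is normalized to have correlator $|r|^{-2K}$. The fugacity $y$ is positive because the Mott state has $\phi\in\pi\mathbb Z$. With $\kappa=K-2$ and $l=\ln L$,

$$d\kappa/dl=-y^2,\qquad dy/dl=-\kappa y.\tag{3}$$

The invariant $t=y^2-\kappa^2\simeq\lambda(U-U_c)$ vanishes on the separatrix, where $\kappa=y=g\simeq1/\ln L$. Below, couplings are evaluated at the scale $L$, and $g$ also denotes their common order of magnitude.

An open edge pins $\phi$ to a value $\beta$, where $\beta/\pi$ is the excess charge at that edge. We take $|\beta|<\pi/2$ for the plain edge, as in the Mott state. This phase flows as $d\beta/dl=-(y/2)\sin2\beta$, so $\beta=O(g)$ at criticality (Sec. I of the Supplemental Material). It changes variances only at order $y\beta^2=O(g^3)$, and it can be tuned to zero with $\epsilon$.

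*Fluctuations with open boundaries—*On a ring $\langle\cos2\phi\rangle$ vanishes in the free theory, and $y$ first enters at second order. With OBC it does not vanish. Set $\sigma=\pi x/L$. For the variance of the particle number in $[\sigma_1,\sigma_2]$ we find (Sec. I)

$$\begin{aligned}\mathcal F={}&A+\frac{K}{2\pi^2}\ln\frac{w\sin\sigma_1\sin\sigma_2}{1+w}\\&+\frac{y}{\pi^2}\Big[2\,{\rm Li}_2(-w)+\ln w\,\ln(1+w)\Big]+O(g^2),\end{aligned}\tag{4}$$

where $w=\sin^2\frac{\sigma_1-\sigma_2}2/(\sin\sigma_1\sin\sigma_2)$ and $A$ does not depend on the interval. The first line is the Luttinger liquid formula of Ref. [5]. The second is of the same order as $K-2$, the quantity being measured.

For a centered interval of length $\ell$, $w=\tan^2(\pi\ell/2L)$. The slope used in Ref. [5] is then

$$\pi^2\frac{d\mathcal F}{d\ln\sin(\pi\ell/L)}=K-2y\,\frac{\eta\big(\sin^2\frac{\pi\ell}{2L}\big)}{\cos(\pi\ell/L)}+O(g^2),\tag{5}$$

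with $\eta(p)=-p\ln p-(1-p)\ln(1-p)$.

The correction diverges as $\ell\to L/2$, which is where Ref. [5] saw the data bend away from a straight line. At the centers of the three windows tried there ($\ell_{\max}=L/6,\ L/8.2,\ L/10$) it equals $-0.40y$, $-0.21y$ and $-0.13y$. No window at fixed $\ell/L$ removes it.

*Measuring the BKT flow—*Fit windows can be avoided by using the lowest density modes,

$$\rho_m=\sum_jn_j\cos\frac{\pi m(j-\frac12)}{L},\qquad C_m=\langle\rho_m^2\rangle-\langle\rho_m\rangle^2.\tag{6}$$

To first order $C_m=mK/4-y/2$. Hence

$$K=4(C_2-C_1),\qquad y=2C_2-4C_1.\tag{7}$$

Each chain length thus gives a point $(K,y)$ of the flow diagram without any use of Eq. (3), and both flow equations can be tested.

The next order is (Sec. III)

$$\begin{aligned}C_1&=\tfrac12+\tfrac14\kappa-\tfrac12y+\tfrac1{16}\kappa^2-\tfrac12\kappa y+\big(\tfrac{\pi^2}{24}-\tfrac18\big)y^2,\\C_2&=1+\tfrac12\kappa-\tfrac12y+\tfrac18\kappa^2-\tfrac34\kappa y+\big(\tfrac{\pi^2}{12}-\tfrac58\big)y^2,\end{aligned}\tag{8}$$

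up to $O(g^3)$ and lattice corrections $O(1/L)$. The couplings are defined in a scheme whose separatrix is exactly $\kappa=y$.

*Critical point from one ground state—*On the separatrix, Eq. (8) gives $2-4C_1=g+O(g^2)$ and $C_2=1-(\frac54-\frac{\pi^2}{12})g^2+O(g^3)$. Eliminating $g$ leaves a relation with no free parameter:

$$\boxed{\,Q\equiv C_2-1+\Big(\frac54-\frac{\pi^2}{12}\Big)(2-4C_1)^2=0.\,}\tag{9}$$

Near the separatrix,

$$Q=\tfrac12(\kappa-y)[1+O(g)]+O(g^3),\qquad \kappa-y\simeq-\frac{\lambda(U-U_c)}{2g}.$$

The zero of $Q$ therefore differs from $U_c$ by $O(g^4)=O(1/\ln^4L)$.

By comparison, the two-size ring estimator of Ref. [5] is displaced by $-g^3/6\lambda$ (Sec. V). The gap law $\exp(-B/\sqrt{U-U_c})$ has $B=\pi/\sqrt\lambda$, and the fit $B\approx5.2\sqrt J$ of Ref. [4] gives $\lambda\approx0.37/J$. For illustrative values $g=0.15$ to $0.2$, the displacement has magnitude $0.0015J$ to $0.004J$. This is comparable to the error bar quoted in Ref. [5].

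*Critical point without logarithms—*Suppose $\phi$ is pinned to the same value at both edges, with $s=\cos2\beta=\pm1$. In units of $\pi u/L$, the effective Hamiltonian is (Sec. II)

$$\begin{aligned}\mathcal H&=L_0+\sum_{n\in\mathbb Z}f_nV_n,\\V_n&=\tfrac12\big[s\,y\,(J^x_nJ^x_n+J^y_nJ^y_n)-\kappa\,J^z_nJ^z_n\big].\end{aligned}\tag{10}$$

The $J^a_n$ are the modes of one level-one SU(2) current, $L_0$ is the free Hamiltonian, $f_n$ is a smooth cutoff, and $2J^z_0$ counts added bosons.

The plain chain has $s=1$, and its edges break SU(2). For $s=-1$ and $\kappa=y$, however, $V_n=-\frac g2\,\mathbf J_n\cdot\mathbf J_n$ is a scalar. This is the structure of the open Heisenberg chain [10], and it can be engineered in Eq. (1).

Take $N=L-1$ and adjust $\epsilon$ until the central density is one. The bulk field runs from $\beta$ to $-\pi-\beta$, so a flat profile means $\beta=-\pi/2$, that is, $s=-1$. Raising $\epsilon$ from $0$ to $\infty$ empties the end sites and lowers $\beta$ by $\pi$, so this value is reached.

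At this $\epsilon$, define the neutral gap and the two-particle gap,

$$\begin{aligned}\Delta_0&=E_1(N)-E_0(N),\\\Delta_2&=\tfrac12[E_0(N+2)+E_0(N-2)]-E_0(N),\end{aligned}\tag{11}$$

where $E_0$ and $E_1$ are the two lowest energies at a given particle number.

The three excited states involved evolve from the triplet $J^a_{-1}|0\rangle$. Its $J^z_0=0$ member is the lowest phonon. Its $J_0^z=\pm1$ members are the ground states with $N\pm2$ bosons. On the triplet $V_0=-\frac12[\kappa(J_0^z)^2+y(2-(J^z_0)^2)]$, so to first order

$$\Delta_0=\frac{\pi u}L(1-y),\qquad\Delta_2=\frac{\pi u}L\Big(1-\frac{\kappa+y}2\Big).$$

For $\kappa=y$ the full regularized Hamiltonian commutes with $\mathbf J_0$, and the triplet stays degenerate to every order. Only irrelevant operators can split it, and they do so at relative order $L^{-2}$ (Sec. IV). Therefore

$$\boxed{\,\Delta_2-\Delta_0=\frac{\pi u}{2L}(y-\kappa)[1+O(g)]+O(L^{-3}).\,}\tag{12}$$

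The gaps cross at $U_c+O(L^{-2})$. Here and in Sec. IV, power-law estimates hold up to powers of $\ln L$. The criterion needs neither $u$ nor $K$, and all four energies are computed at fixed particle number.

The sign in Eq. (12) agrees with both limits. At weak coupling $\Delta_2/\Delta_0\to2/K<1$. In the insulator the hole sits at either edge, so $\Delta_0\to0$ while $\Delta_2$ stays finite.

| Method | Geometry | Bias in $U_c$ |
|---|---|---|
| One-loop flow of $K$ [5] | two rings | $\propto1/\ln^3L$ |
| Level spectroscopy [6] | periodic and twisted rings | $O(L^{-2})$ |
| Mode variances, Eq. (9) | one open ground state | $O(1/\ln^4L)$ |
| Gap crossing, Eq. (12) | one open chain | $O(L^{-2})$ |

*Conclusions—*The window dependence found with OBC has a universal explanation: the edges make the vortex fugacity visible at first order. Two density variances then give the BKT flow, and they locate the transition with a smaller asymptotic bias than the one-loop ring analysis. With half-integer edge charges, open chains reach the power-law convergence that level spectroscopy achieves on rings. Both criteria should carry over to other chains with a $K=2$ Mott transition. Their numerical application remains to be done.

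---

# Supplemental Material

We use units in which the chain is $0\le\sigma\le\pi$ and $u=1$.

## I. FIRST-ORDER FLUCTUATIONS FOR OPEN BOUNDARY CONDITIONS

For $N=L$, reflection symmetry gives the background $\phi_c=\beta(1-2\sigma/\pi)$. The free Dirichlet propagator is

$$G_0=\sum_{m\ge1}\frac Km\sin m\sigma\,\sin m\sigma'\,e^{-m|\tau|}=\frac K4\ln\Big(1+\frac1w\Big),\tag{S1}$$

with $w=[\cosh\tau-\cos(\sigma-\sigma')]/(2\sin\sigma\sin\sigma')$. Its regular part gives $\langle\cos2\phi\rangle=\cos2\phi_c/(2\sin\sigma)^K$.

By Wick's theorem, the first-order change of the connected propagator at $K=2$ is

$$\delta G(r,r')=-\frac y{2\pi}\int d^2r''\,G_0(r,r'')\,\frac{\cos2\phi_c(\sigma'')}{\sin^2\sigma''}\,G_0(r'',r').\tag{S2}$$

### A. Intervals

Let $\beta=0$. Since $-\nabla^2G_0=2\pi\delta$, Eq. (S2) implies $\sin^2\!\sigma\,\nabla^2\delta G=yG_0$. The operator on the left is the Laplacian of the hyperbolic plane, a viewpoint familiar from sine-Gordon theory in AdS$_2$ [15]. The integral in Eq. (S2) is invariant under the isometries of that plane, so $\delta G$ depends only on $w$, and

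$$\partial_w\big[w(1+w)\,\partial_w\delta G\big]=\frac y2\ln\Big(1+\frac1w\Big).$$

As $\delta G$ is finite at $w=0$, one integration gives

$$\partial_w\delta G=\frac y2\left[\frac{\ln(1+w)}w-\frac{\ln w}{1+w}\right]=\frac{y}{2w}\,\eta\Big(\frac w{1+w}\Big).\tag{S3}$$

A second integration gives

$$\delta G(0)-\delta G(w)=\frac y2\big[2\,{\rm Li}_2(-w)+\ln w\,\ln(1+w)\big].$$

Inserting this into $\pi^2\mathcal F=G_{11}+G_{22}-2G_{12}$ yields Eq. (4). For a centered interval, $d\ln w/d\ln\sin(\pi\ell/L)=2/\cos(\pi\ell/L)$, and Eq. (S3) yields Eq. (5).

### B. Modes

Write $\phi-\phi_c=\sum_m\phi_m\sin m\sigma$. Integration by parts shows that the fluctuating part of $\rho_m$ is $m\phi_m/2$. Doing the time integral in Eq. (S2),

$$C_m=\frac{mK}4-\frac y{2\pi m}\int_0^\pi d\sigma\,\frac{\sin^2m\sigma}{\sin^2\sigma}\cos2\phi_c.\tag{S4}$$

At $\beta=0$ the integral equals $\pi m$, which gives Eq. (7). For arbitrary $\beta$,

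$$C_1=\frac K4-\frac y2I_0,\qquad C_2=\frac K2-\frac y2(I_0+I_1),\qquad I_k=\frac{2\beta\sin2\beta}{4\beta^2-\pi^2k^2}.$$

The phase itself is measured by $\langle\rho_2\rangle=2\beta/\pi+O(y)$.

### C. Flow of the boundary phase

Near an edge, the first-order equation of motion is $\partial_\sigma^2\langle\phi\rangle=y\sin2\beta/(2\sigma^2)$. Its solution contains the term $-(y/2)\sin2\beta\,\ln\sigma$. Hence $d\beta/dl=-(y/2)\sin2\beta$, an instance of the mechanism of Ref. [12].

This reads $d\ln\tan\beta/dl=-y$, so $\tan\beta\propto g$ on the separatrix. Variances are even in $\beta$, by the symmetry $\phi\to-\phi$ of Eq. (2), and independent of $\beta$ at $y=0$. They therefore depend on it at order $y\beta^2$.

## II. CURRENT-ALGEBRA FORM OF THE OPEN CHAIN

At $K=2$ the free boson has right- and left-moving level-one SU(2) currents $\mathcal J^a$ and $\bar{\mathcal J}^a$ [8,16]. The density fluctuation is $(\mathcal J^z+\bar{\mathcal J}^z)/\pi$, and we choose phases so that $\cos2\phi=\mathcal J^x\bar{\mathcal J}^x+\mathcal J^y\bar{\mathcal J}^y$. The marginal perturbation is

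$$-\frac1{2\pi}\int_0^\pi d\sigma\,\big[\kappa\,\mathcal J^z\bar{\mathcal J}^z+y\,(\mathcal J^x\bar{\mathcal J}^x+\mathcal J^y\bar{\mathcal J}^y)\big].\tag{S5}$$

No particles cross the edges, so $\bar{\mathcal J}^z(\sigma)=\mathcal J^z(-\sigma)$. The transverse components are glued by a rotation about $z$ through some angle $\alpha$. Expand $\mathcal J^a=\sum_nJ^a_ne^{-in\sigma}$. Then $\langle\mathcal J^a(\sigma)\mathcal J^a(-\sigma)\rangle=-1/(8\sin^2\sigma)$ for each $a$, and so

$$\langle\cos2\phi\rangle=-\frac{\cos\alpha}{4\sin^2\sigma}.$$

Comparison with Sec. I gives $\cos\alpha=-\cos2\beta$. For $s=\cos2\beta=\pm1$ this means $\bar{\mathcal J}^{x,y}(\sigma)=-s\,\mathcal J^{x,y}(-\sigma)$. Finally,

$$\int_0^\pi d\sigma\,\mathcal J^a(\sigma)\mathcal J^a(-\sigma)=\pi\sum_nJ^a_nJ^a_n,$$

which turns Eq. (S5) into Eq. (10). The states whose particle number differs from the reference value by an even integer form the vacuum representation of the current algebra.

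We regularize by displacing right and left movers by $\pm\delta$ and averaging smoothly over small $\delta$. This inserts $f_n=f(n/M)$, where $f$ is smooth, even and rapidly decaying, $f(0)=1$, and $M\propto L$.

The regulator is local and treats all three components alike. In the bulk, the line $\kappa=y$ is therefore SU(2) symmetric and invariant under the RG to all orders. It flows into the origin, so it is the exact separatrix.

## III. SECOND-ORDER MODE VARIANCES

Set $s=1$ and write $J_n=J^z_n$, $J^\pm_n=J^x_n\pm iJ^y_n$. Then $\rho_m=J_m+J_{-m}$, and

$$[J_m,J_n]=\tfrac m2\delta_{m+n},\qquad[J_m,J^\pm_n]=\pm J^\pm_{m+n},\qquad[J^+_m,J^-_n]=2J_{m+n}+m\delta_{m+n}.$$

Modes with $n\ge0$ annihilate $|0\rangle$, and $V_{-n}$ raises $L_0$ by $2n$.

Use $\rho_m^2=\frac m2+2J_{-m}J_m+J_m^2+J_{-m}^2$. In Rayleigh-Schrödinger perturbation theory the first-order term is $-\langle J_m^2V_{-m}\rangle/m$. The second-order term is

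$$\begin{aligned}C_m^{(2)}=\frac12\sum_{n\ge1}\bigg[&f_n^2\,\frac{\|J_mV_{-n}|0\rangle\|^2}{n^2}+f_nf_{n+m}\frac{\langle V_nJ_m^2V_{-n-m}\rangle}{n(n+m)}\\&+f_nf_{n-m}\frac{\langle J_m^2V_{n-m}V_{-n}\rangle}{mn}\bigg].\end{aligned}\tag{S6}$$

### A. Matrix elements

Define

$$S_{p,q}=\tfrac12(J^+_pJ^-_q+J^-_pJ^+_q),\qquad W_n=S_{n,n},\qquad Z_n=J_n^2,$$

so that $V_n=\frac12(yW_n-\kappa Z_n)$. For $p,q\ge1$ let $|p,q\rangle=J^+_{-p}J^-_{-q}|0\rangle$. For states at equal level, the commutators give

$$\langle p,q|p',q'\rangle=pq\,\delta_{pp'}+2\min(q,q'),\qquad\langle0|J_{p+q}|p,q\rangle=q,$$

$$S_{-p,-q}|0\rangle=\tfrac12\big(|p,q\rangle+|q,p\rangle\big)-J_{-p-q}|0\rangle.$$

It follows that, for $p+q=2n$,

$$\langle W_nS_{-p,-q}\rangle=\min(p,q)+n^2\delta_{pq},\qquad\langle Z_nS_{-p,-q}\rangle=\min(p,q).\tag{S7}$$

In particular $\langle J_m^2V_{-m}\rangle=\frac12(ym-\kappa m^2/2)$. The first-order term is thus $m\kappa/4-y/2$, in agreement with Eq. (S4).

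Next, $J_mW_{-n}|0\rangle$ equals $|n-m,n\rangle-|n,n-m\rangle$ for $n>m$, and $2J_{m-2n}|0\rangle$ for $n\le m$. Its squared norm is

$$a_n=\begin{cases}2n(n-m)+2m,&n>m,\\2(2n-m)_+,&n\le m,\end{cases}$$

where $(x)_+=\max(x,0)$. We also have

$$[J_m,[J_m,W_k]]=S_{k+2m,k}+S_{k,k+2m}-2W_{k+m}.\tag{S8}$$

Here $S_{p,q}$ is symmetric for $p+q\ne0$, and it then annihilates $|0\rangle$ if either index is nonnegative. With Eq. (S7),

$$\begin{aligned}d_n&\equiv\langle W_nJ_m^2W_{-n-m}\rangle=2(n-m)_+-2n(n+1),\\e_n&\equiv\langle Z_nJ_m^2W_{-n-m}\rangle=-2\min(n,m).\end{aligned}$$

We set $d_n=e_n=0$ for $n\le0$.

For the last term of Eq. (S6), commute $J_m^2$ to the right using $J^2W=[J,[J,W]]+2[J,W]J+WJ^2$. This gives

$$\begin{aligned}r_n\equiv\langle J_m^2W_{n-m}W_{-n}\rangle&=d_n+2a_n+d_{n-m},\\\langle J_m^2W_{n-m}Z_{-n}\rangle&=e_n+2m^2\delta_{nm},\\\langle J_m^2Z_{n-m}W_{-n}\rangle&=e_{n-m}.\end{aligned}$$

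Explicitly, $r_n=-2m^2+2(2m-n)_+$ for $n>m$, and $r_n=-2n(n+1)+4(2n-m)_+$ for $n\le m$. The only other nonzero elements come from $J_mZ_{-n}|0\rangle=m\,\delta_{nm}J_{-m}|0\rangle$.

### B. Sums

Let $h_m=\sum_{n\le m}1/n$, $h^{(2)}_m=\sum_{n\le m}1/n^2$, and $\Lambda=\sum_{n\ge1}f_n^2/n=\ln L+{\rm const}$. We drop terms that vanish as $M\to\infty$.

The coefficient of $\kappa^2$ in Eq. (S6) is $m/16$. That of $\kappa y$ is

$$-\frac18\bigg[4+\sum_n\frac{e_n}{n(n+m)}+\sum_nf_n^2\,\frac{e_n+e_{n-m}}{mn}\bigg]=\frac{\Lambda-h_m}2,$$

because the two sums equal $-4(h_{2m}-h_m)$ and $-4(1+\Lambda-h_{2m})$.

The coefficient of $y^2$ is $(\Sigma_1+\Sigma_2)/8$, where $\Sigma_1$ collects the first two terms of Eq. (S6). Their linear divergences cancel and leave

$$2\sum_{n>m}f_n(f_n-f_{n+m})\to-2m\int_0^\infty ff'=m$$

for any smooth cutoff. Including this remainder,

$$\begin{aligned}\Sigma_1&=\sum_n\Big[\frac{f_n^2\,a_n}{n^2}+\frac{f_nf_{n+m}\,d_n}{n(n+m)}\Big]\\&=-m-4(h_{2m}-h_m)+\sum_{n>m}\frac{2m}{n^2}+\sum_{m/2<n\le m}\Big(\frac4n-\frac{2m}{n^2}\Big),\\\Sigma_2&=\sum_n\frac{f_nf_{n-m}\,r_n}{mn}\\&=-2m(\Lambda-h_m)+4(h_{2m}-h_m)-m-5+\frac{8\lceil m/2\rceil}m-\sum_{m/2<n\le m}\frac4n.\end{aligned}$$

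The cutoff appears only through $\Lambda(\kappa y/2-my^2/4)$. For every $m$ this is absorbed by passing to the running couplings $\kappa-y^2\Lambda$ and $y-\kappa y\Lambda$, which reproduces Eq. (3) and preserves the line $\kappa=y$. In terms of the running couplings,

$$C_m=\frac m2+\frac{m\kappa}4-\frac y2+\frac{m\kappa^2}{16}-\frac{h_m}2\kappa y+c_my^2+O(g^3),\tag{S9}$$

$$c_m=\frac m4\Big[h_m-1+\frac{\pi^2}6-2h^{(2)}_m+h^{(2)}_{\lfloor m/2\rfloor}\Big]-\frac58+\frac{\lceil m/2\rceil}m.$$

The cases $m=1,2$ are Eq. (8).

## IV. POWER-LAW CORRECTIONS TO THE CROSSING

At $U_c$ the lattice chain differs from the SU(2)-symmetric Hamiltonian (10) by the local operators allowed by number conservation, reflection and time reversal. Their logarithmic effects on the marginal couplings are already contained in $\kappa$, $y$ and $\beta$.

Let $\theta$ be the boson phase, and let $\mathcal C$ be the map $\phi\to-\pi-\phi$, $\theta\to-\theta$. It is an emergent symmetry of Eq. (10) at $s=-1$, and it exchanges $N+2$ with $N-2$. Both gaps in Eq. (11) are even under $\mathcal C$. Perturbations that are odd under $\mathcal C$ therefore affect them only at second order.

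*Bulk operators.* The integral of $\partial_\sigma\phi$ is the particle number, which cancels in Eq. (11). Reflection forbids $\sin2\phi$. The marginal operators are those in Eq. (S5).

An operator of dimension three has an odd number of derivatives, because $e^{2in\phi}$ has even dimension $2n^2$. If it is even under reflection and time reversal, it is then odd under $\mathcal C$. Its relative strength is $1/L$, so it contributes $O(L^{-2})$. Operators of dimension four or more contribute $O(L^{-2})$ directly.

*Boundary operators.* These are polynomials in $\mathcal J^z$ and its derivatives.

- At dimension one there is $\mathcal J^z$, which shifts $\beta$ and is odd under $\mathcal C$. The central density deviates from one by $-(2\beta+\pi)[1+O(g)]/(\pi L)+O(L^{-2})$. Our tuning therefore gives $\beta+\pi/2=O(1/L)$, and the effect on the gaps is $O(L^{-2})$.
- At dimension two there are a total time derivative, which shifts no level, and $(\mathcal J^z)^2$. At level one the latter equals the stress tensor, an SU(2) singlet. It changes the gaps at relative order $1/L$ but does not split the triplet.
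- Operators of dimension three or more contribute $O(L^{-2})$.

The splitting at $U_c$ is thus $O(L^{-2})$ in units of $\pi u/L$, as stated in Eq. (12).

## V. BIAS OF THE ONE-LOOP RING ESTIMATOR

On the separatrix, the coupling obeys $dg/dl=-2g^2/(2-g)$ in a suitable scheme [Eq. (3.10) of Ref. [16]], with $K=2+g+O(g^2)$.

A slope fitted on a ring, in a window that scales with $L$, has the form $\hat K=2+\hat\kappa$ with $\hat\kappa=g+ag^2+\dots$. The constant $a$ drops out of its flow:

$$-\frac{d\hat\kappa}{dl}=\hat\kappa^2+\frac12\hat\kappa^3+O(\hat\kappa^4).\tag{S10}$$

Equation (2) of Ref. [5] defines a parameter $\zeta$ by integrating, between two sizes, the equation

$$-\frac{d\hat K}{dl}=2\hat K^2\Big[\ln\frac{\hat K}2+\frac2{\hat K}-\zeta\Big]=\hat\kappa^2+\frac13\hat\kappa^3+8(1-\zeta)+\dots,$$

and it identifies $\zeta=1$ with the transition.

Comparing with Eq. (S10) gives $\zeta=1-g^3/48+O(g^4)$ at the true critical point, for any fixed ratio of the two sizes and any such window. Nearby, $\zeta\simeq1-t/8-g^3/48$. The condition $\zeta=1$ is therefore met at $U=U_c-g^3/6\lambda+O(g^4)$.
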